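\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert{#1}\right\rangle}
\newcommand{\bra}[1]{\left\langle{#1}\right\vert}
\newcommand{\wrr}{\omega_{\rm r}}

\begin{document}

\title{Strong coupling of trapped electrons to superconducting electronics by period doubling in a Paul trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a frequency conversion scheme for trapped electrons in which the Paul trap itself is the converter. Just beyond the edge of the first stability region, a weak octupole holds the electron on one of two orbits which oscillate at exactly half the drive frequency. A qubit formed by these orbits couples to a circuit at a rate set by the size of the orbit instead of the zero-point motion, and a time-translation symmetry protects it from low-frequency noise. For an electron 25~$\mu$m from the electrodes we derive a coupling rate of $2\pi\times31$~MHz to a 7~GHz resonator, 22 times the sum-rule limit for resonant coupling in the same device. With the circuit coherence and surface noise assumed by Daniilidis \emph{et al.}, a 25~ns gate entangles the electron with a transmon with a calculated error of $2.5\times10^{-4}$, compared with 280~ns and $6\times10^{-3}$ for their pumped converter.
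\end{abstract}

\maketitle

\section{Introduction \label{sec:introduction}}

An electron suspended in vacuum carries a very well isolated spin, while a superconducting circuit offers fast gates and fast measurement. A coherent link between the two would give the circuit a memory, and would give the electron, which has no optical transitions, a means of initialization and read-out. Because the magnetic moment is small, the link is best made through the electron motion. Electrons have now been stored in microwave Paul traps \cite{Matthiesen2021} and detected there by their image currents \cite{Taniguchi2025}, and a processor based on their spins has been studied in detail \cite{Yu2022}. How strongly the motion can be coupled to a circuit has thus become a practical question. We consider only electrons held far from any surface, and not those bound to a substrate such as solid neon \cite{Zhou2022}.

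Two kinds of coupling have been proposed. In the first, the circuit is resonant with the motion \cite{Heinzen1990}. Kotler \emph{et al.} find a rate of $2\pi\times1.2$~MHz for an electron in a 50~$\mu$m gap \cite{Kotler2017}, and Osada \emph{et al.} find $2\pi\times33$~kHz in a larger coaxial trap \cite{Osada2022}. In the second, a parametric process bridges the gap between the motional frequency and that of a superconducting qubit. One can modulate the circuit \cite{Kielpinski2012,Kafri2016}, or, as Daniilidis \emph{et al.} showed, drive the particle through the quadrupole field of a pick-up electrode \cite{Daniilidis2013}. The latter scheme converts the signal before it reaches the solid state. It gives $2\pi\times1.1$~MHz at an electrode distance of 5~$\mu$m, and an electron-transmon Bell state in 280~ns with fidelity 99.4\%.

All of these rates are proportional to the zero-point motion of the electron. For resonant coupling the dipole sum rule makes this a strict limit. Raising the rate by moving the electrodes closer is costly, since surface noise grows roughly as the inverse fourth power of the distance \cite{Brownnutt2015}. Squeezing can enlarge the zero-point motion \cite{Ge2019,Burd2021}, but the sensitivity of the mode frequency to the trap voltages then grows at least as the square of the gain (Appendix~\ref{app:linear}).

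Here we remove the zero-point motion from the coupling rate. We operate the trap slightly outside its stability region, where the electron has two period-doubled orbits of opposite phase, and use these orbits as the qubit. Its dipole has a length of more than a micrometer and oscillates only at odd multiples of half the drive frequency. No pump is needed besides the trap drive. The conversion still takes place outside the solid state, and now the electron too is protected from $1/f$ noise. We obtain entangling gates which are eleven times faster than those of Ref.~\cite{Daniilidis2013}, with errors about twenty times lower, in a trap five times larger.

Several ingredients are known. Sudakov derived the classical envelope equation at the stability edge, including its double well, for ion-trap mass spectrometers \cite{Sudakov2001}. The two phases of a parametrically pumped electron have stored a classical bit in a Penning trap \cite{Tseng1999}. In Paul traps, a separate pump at twice the secular frequency has been proposed for classical detection \cite{Peng2017,Yu2026}, and Ref.~\cite{Yu2026} points out that the resulting frequency locking tolerates drive fluctuations. Superpositions of two such phases are the basis of the Kerr-cat qubit \cite{Goto2016,Puri2017,Grimm2020}. In circuits this qubit has been coupled to a cavity \cite{Ding2024} and to a transmon \cite{Cochran2025} by interactions of the form used below, and motional Kerr-cat states have been made with a neutral atom \cite{Pampel2026}. What we add is the quantum theory of such a qubit at the edge of a Paul trap, its coupling and noise rates, and the resulting interface.

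We derive the coupling in Sec.~\ref{sec:mechanism} and give a trap design in Sec.~\ref{sec:trap}. Sec.~\ref{sec:decoherence} treats decoherence and Sec.~\ref{sec:applications} the elementary operations. We end with the costs of the scheme and its possible uses. All numbers are evaluations of analytic expressions.

\section{Period-doubling coupling mechanism \label{sec:mechanism}}

We consider a ring trap with symmetry axis $y$, driven at frequency $\Omega=2\wrr$, where $\wrr$ is the frequency of the circuit. With $\tau=\wrr t$ and $\rho^2=x^2+z^2$, the potential energy of the electron is
\begin{equation}
 U=\frac{m\wrr^2}{2}\,(a-2q\cos2\tau)\,F,\qquad
 F=y^2-\frac{\rho^2}{2}-\frac{c_4}{R^2}\Big(y^4-3y^2\rho^2+\frac38\rho^4\Big).
 \label{eq:potential}
\end{equation}
Here $a$ and $q$ are the Mathieu parameters, $R$ is the distance to the endcaps, and $c_4>0$ measures an octupole which softens the axial field. The function $F$ satisfies Laplace's equation. For $a=c_4=0$ the axial motion becomes unstable at $q_{\rm c}=0.908046$, where its frequency reaches $\Omega/2$. The radial motion has $|q_x|=q_{\rm c}/2$ and stays well inside the stability region.

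At $q_{\rm c}$ the Mathieu equation has the solution
\begin{equation}
 \varphi(\tau)=\sin\tau-0.1013\sin3\tau+0.0037\sin5\tau-\ldots,
 \label{eq:phi}
\end{equation}
and a second solution $\tau\varphi+\psi$, where $\psi$ also contains only odd harmonics. These define an exact canonical transformation to an envelope $Y$ and its momentum $P$, with
\begin{equation}
 y=Y\varphi(\tau)-\frac{P}{m_*\wrr}\,\psi(\tau),\qquad m_*=0.6858\,m .
 \label{eq:envelope}
\end{equation}
In an ordinary Paul trap the secular coordinate multiplies a function which is nearly constant, and the micromotion is a small correction. Here the function $\varphi$ has no constant part, so the entire motion of $Y$ appears at microwave frequencies.

We measure the distance from the edge by $\mu=w_0a+w_2(q-q_{\rm c})/q_{\rm c}$. In Appendix~\ref{app:envelope} we show that, up to corrections of relative order $\mu$, the envelope obeys
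\begin{equation}
 H_{\rm env}=-\left[\frac{P^2}{2m_*}+\frac{m\wrr^2}{2}\Big(-\mu Y^2+\frac{c_4w_4}{R^2}Y^4\Big)\right],
 \label{eq:Henv}
\end{equation}
with $w_0=0.5051$, $w_2=0.5463$ and $w_4=0.6101$. The overall sign does not affect stability, and we refer to the levels of the expression in brackets. For $\mu<0$ the envelope oscillates about $Y=0$ at $\epsilon_0=\wrr\sqrt{|\mu|m/m_*}$. This is the usual axial mode, with frequency $\wrr-\epsilon_0$. For $\mu>0$ there are two wells at $Y=\pm A$, with frequency $\epsilon$ and zero-point width $Y_0$:
\begin{equation}
 A^2=\frac{\mu R^2}{2c_4w_4},\qquad
 \epsilon=\wrr\sqrt{\frac{2\mu m}{m_*}},\qquad
 Y_0^2=\frac{\hbar}{2m_*\epsilon}.
 \label{eq:wells}
\end{equation}
In the laboratory these are the orbits $y=\pm A\varphi(\wrr t)$. For large $\Lambda=A^2/(3Y_0^2)$, the standard result for the quartic double well \cite{Garg2000} gives the splitting of the lowest doublet as
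\begin{equation}
 \Delta=2\epsilon\sqrt{6\Lambda/\pi}\;e^{-\Lambda}.
 \label{eq:splitting}
\end{equation}

We define the qubit by $s_z={\rm sgn}\,Y$, with eigenstates $\ket{\pm}$, and take for $s_x$ the reflection $Y\to-Y$. These operators anticommute, and both commute with $|Y|$, so the qubit is defined whatever the number $n$ of quanta within a well. As $\mu$ is raised through zero, the motional Fock states $\ket0$ and $\ket1$ go over into the states with $n=0$ and $s_x=+1$ and $-1$. Near a minimum, with $u=|Y|-A$, the potential is $\frac12m_*\epsilon^2(u^2+u^3/A+\ldots)$. The mean force vanishes in a stationary state, so to leading order $\langle u\rangle=-3\langle u^2\rangle/(2A)$, and the mean amplitude is
\begin{equation}
 A_n=A\left[1-(n+\tfrac12)/\Lambda\right].
 \label{eq:An}
\end{equation}

We now connect a resonator of impedance $Z$ between the endcaps. Its voltage $V$ has zero-point amplitude $V_0=\wrr\sqrt{\hbar Z/2}$, and the interaction energy is $eyV/D$, where $D$ is the effective gap. In the interaction picture $V=V_0(ibe^{-i\wrr t}+h.c.)$, and the only part of $y$ at this frequency is $s_zA_n\sin\wrr t$. For $n=0$ the rotating wave approximation gives
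\begin{equation}
 H_{\rm er}=\hbar g\,s_z\,(b+b^\dagger),\qquad g=\frac{eV_0A_0}{2\hbar D}.
 \label{eq:Her}
\end{equation}
Transitions within a well have the smaller matrix element $gY_0/A$ and are detuned by $\epsilon$.

For comparison, a resonant transition from the ground state of any static trap couples at a rate of at most $g_0=eV_0y_0/(\hbar D)$, where $y_0=\sqrt{\hbar/(2m\wrr)}$ (Appendix~\ref{app:linear}). This is the rate found in Refs.~\cite{Heinzen1990,Kotler2017}. For the same electrodes and the same resonator,
\begin{equation}
 \frac{g}{g_0}=\frac{A_0}{2y_0},
 \label{eq:gain}
\end{equation}
and $A_0$ is set by a trap voltage.

\section{Trap and resonator parameters \label{sec:trap}}

We choose $R=25~\mu$m and $c_4=0.2$, and shape the electrodes along the equipotentials $F=\pm0.8R^2$. The endcaps are then nearly flat, and the ring has inner radius $2R/\sqrt3=29~\mu$m. For $\wrr=2\pi\times7$~GHz, the edge is reached with a 14~GHz drive on the ring of amplitude $1.6\,q_{\rm c}m\wrr^2R^2/e=10$~V. This is 25 times the trap voltage of Ref.~\cite{Daniilidis2013}, but is close to the 14~V at 10.6~GHz of Ref.~\cite{Yu2022}. The radial frequency is $\omega_x=2\pi\times2.35$~GHz. The drive amplitude can stay fixed during all operations, since a static bias on the ring changes $\mu$ by $10^{-3}$ per 11~mV.

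At $\mu=10^{-3}$, Eqs.~\ref{eq:wells}--\ref{eq:An} give
\begin{equation}
 A=1.60~\mu{\rm m},\quad A_0=1.57~\mu{\rm m},\quad Y_0=189~{\rm nm},\quad
 \epsilon=2\pi\times378~{\rm MHz},\quad \Lambda=24 .
\end{equation}
The barrier is $4.5\,\hbar\epsilon$ high and $\Delta\approx2\pi\times0.2$~Hz. The precise value of $\Delta$ is unimportant, since even $2\pi\times10$~kHz would cause an error below $10^{-6}$ in a 25~ns gate.

We use the resonator of Ref.~\cite{Daniilidis2013}, with $Z=1$~k$\Omega$ and hence $V_0=10.1~\mu$V. We take the field of the endcaps to be 80\% of that of parallel plates, so that $D=62.5~\mu$m (Appendix~\ref{app:noise}). Then $y_0=36$~nm, and
\begin{equation}
 g=2\pi\times30.6~{\rm MHz},\qquad g_0=2\pi\times1.42~{\rm MHz}.
\end{equation}
The rate is 22 times the resonant limit, and 28 times the rate quoted for the pumped converter at a fifth of the distance \cite{Note}.

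\section{Decoherence of the orbit qubit \label{sec:decoherence}}

A static superposition of positions 3~$\mu$m apart would dephase rapidly in $1/f$ field noise. The two orbits escape this because of a symmetry, familiar from discrete time crystals \cite{Keyserlingk2016}, which does not depend on Eq.~\ref{eq:Henv}. Let the Hamiltonian have period $T_0=2\pi/\Omega$. It may include stray static fields and electrode imperfections, provided that the two orbits survive and tunneling is negligible. Let $\ket{+,t}$ be a solution localized on one orbit which returns to itself, up to a phase, after $2T_0$. Then $\ket{-,t}=\ket{+,t+T_0}$ is a solution localized on the other orbit, and it acquires the same phase in $2T_0$. No such perturbation can therefore give the two states a growing relative phase. Moreover, for any operator $O(t)$ of period $T_0$,
\begin{equation}
 d(t)=\bra{+,t}O\ket{+,t}-\bra{-,t}O\ket{-,t}
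 \quad\text{obeys}\quad d(t+T_0)=-d(t).
 \label{eq:selection}
\end{equation}
Thus $d(t)$ contains only the frequencies $\wrr,3\wrr,\ldots$. A noise term $\eta(t)O$ causes, to first order, the relative phase $\int\eta\,d\,dt/\hbar$, whose diffusion rate involves the spectrum of $\eta$ only at those frequencies. This holds for noise in the electric field, in its gradients, and in the trap voltages.

Field noise at $\wrr$ remains. It applies $s_z$ to the qubit at the rate (Appendix~\ref{app:noise})
\begin{equation}
 \Gamma=1.02\left(\frac{eA_0}{2\hbar}\right)^2S_{\rm E}(\wrr)
       =1.02\,\frac{g^2S_{\rm E}(\wrr)}{(V_0/D)^2},
 \label{eq:Gamma}
\end{equation}
where $S_{\rm E}$ is the one-sided spectral density. The dipole which couples to the resonator necessarily couples to noise at the same frequency. Only the 2\% excess in Eq.~\ref{eq:Gamma} could be removed by any other way of realizing Eq.~\ref{eq:Her} with the same electrodes and resonator. Using the surface noise of Ref.~\cite{Daniilidis2013}, with its less favorable $1/f$ scaling, we find $S_{\rm E}(\wrr)=1.84\times10^{-15}$~V$^2$m$^{-2}$Hz$^{-1}$ and $\Gamma\approx2650$~s$^{-1}$. This is a third of the heating rate assumed there.

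Slow noise does change the size of the orbits, and with it $g$. Since $\Lambda\propto\mu^{3/2}$, Eqs.~\ref{eq:wells} and \ref{eq:An} give $\delta g/g=0.53\,\delta\mu/\mu$. A gate of angle $\pi/4$ then has error $(\pi\,\delta g/4g)^2$. There are three contributions. A relative change $\delta q/q$ of the drive gives the error $(228\,\delta q/q)^2$, and we assume an rms stability of $2\times10^{-5}$. Each radial quantum changes $g$ by 0.14\% (Appendix~\ref{app:envelope}). The radial modes therefore need not be in their ground state, and we assume that they are at 0.3~K. Finally, one quantum within a well changes $g$ by about $1/\Lambda$ and causes an error of $1.1\times10^{-3}$. We allow a probability of 1\% for this.

Noise in $\mu$ at the frequency $\epsilon$ exerts the force $m\wrr^2A\,\delta\mu$ on $u$. It leaves the qubit unchanged, but adds quanta to the wells at the rate $(m\wrr^2AY_0/\hbar)^2S_\mu(\epsilon)/2$. To keep this below 0.01 per $\mu$s, the noise at $\epsilon$ must be below 0.3~nV/$\sqrt{\rm Hz}$ on the bias, and below $3\times10^{-21}$~Hz$^{-1}$ in relative drive amplitude. A drive resonator with a linewidth of 1~MHz attenuates the source noise by 57~dB at this offset.

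For the circuits we keep the values of Ref.~\cite{Daniilidis2013}, so that the comparison does not benefit from later progress in coherence. These are a resonator lifetime $\kappa^{-1}=45~\mu$s, and transmon times $T_1=70~\mu$s and $T_2=92~\mu$s.

\section{Applications \label{sec:applications}}

\subsection{Electron-resonator coupling and initialization}

On resonance, Eq.~\ref{eq:Her} takes the resonator from vacuum to the coherent state $\ket{-igts_z}$. The overlap of the two outcomes, $e^{-2g^2t^2}$, falls to $10^{-4}$ in 11~ns. A classical tone at $\wrr$ rotates the qubit about $s_z$.

For the remaining operations we place the resonator $\delta_{\rm r}=2\pi\times850$~MHz below $\wrr$. The electron can then be cooled at negative $\mu$. At $\epsilon_0=\delta_{\rm r}$ the axial mode is resonant with the cold resonator and exchanges its quanta with it in the usual way \cite{Heinzen1990}. Raising $\mu$ to its operating value then prepares $s_x=+1$. This holds for any ramp, because Eq.~\ref{eq:potential} conserves the parity in $y$. The speed of the ramp affects only $n$.

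The relevant time scale follows by rescaling the bracket in Eq.~\ref{eq:Henv} to $E_*(p^2+\chi^4-\zeta\chi^2)$, with $[\chi,p]=i$. The operating point is $\zeta=13.7$, and
\begin{equation}
 \frac{E_*}{\hbar}=\left(\frac{c_4w_4\,\hbar m\wrr^2}{8m_*^2R^2}\right)^{1/3}=2\pi\times36~{\rm MHz}.
 \label{eq:Estar}
\end{equation}
Levels of equal parity are separated by a few $E_*$ near threshold. By contrast, the anharmonic shift of one phonon far from the edge is of order $c_4\hbar/(mR^2)=2\pi\times6$~kHz. This enhancement arises because the pump is the full trap drive, and it makes the quantum regime accessible in a large trap. We allow 50~ns, or $11\,\hbar/E_*$, for the ramp. Field noise then adds an error of at most about $\Gamma\times50~{\rm ns}=1.3\times10^{-4}$. We have not calculated the excitation left by a specific ramp. If it were 10\% instead of the assumed 1\%, the gate error below would rise by $10^{-4}$.

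\subsection{Electron-transmon gate}

We connect a transmon to the resonator through a tunable coupler \cite{Chen2014}, and hold its dressed frequency at $\wrr$. The dressed transmon produces a zero-point voltage $\xi(t)V_0$ across the endcaps, where $\xi$ is approximately the transmon-resonator coupling divided by $\delta_{\rm r}$. The derivation of Eq.~\ref{eq:Her} now gives
\begin{equation}
 H_{\rm et}=\hbar\,\xi(t)\,g\,s_z\sigma_x .
 \label{eq:Het}
\end{equation}
The transmon sees an ordinary resonant pulse whose sign is set by the orbit. We choose $\xi g=(\pi/2t_{\rm g})\sin^2(\pi t/t_{\rm g})$ with $t_{\rm g}=25$~ns. The peak rate is $2\pi\times10$~MHz, which requires $\xi=0.33$ and a coupler reaching about $2\pi\times280$~MHz. Since $H_{\rm et}$ commutes with itself at different times, the evolution is
\begin{equation}
 U_{\rm et}=\exp\left(-i\tfrac{\pi}{4}s_z\sigma_x\right),
\end{equation}
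which is a controlled-NOT gate up to single-qubit rotations. It takes the state with $s_x=+1$ and the transmon in $\ket0$ to the Bell state $(\ket{s_x{=}1,0}-i\ket{s_x{=}{-1},1})/\sqrt2$.

The errors are derived in Appendix~\ref{app:errors} and listed in Table~\ref{tab:errors}. The Bell-state error is $2.5\times10^{-4}$, which is 24 times lower than in Ref.~\cite{Daniilidis2013}. Neither figure includes state preparation. Counting our ramp as well gives 75~ns and about $4\times10^{-4}$. The largest term is the decoherence of the transmon itself.

\begin{table}
\caption{Errors of the 25~ns electron-transmon gate, in units of $10^{-5}$, to lowest order in each source. \label{tab:errors}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Source & Process infidelity & Bell-state infidelity\\
\hline
Transmon decay and dephasing & 22.5 & $\le11.3$\\
Electric field noise & 6.6 & 6.6\\
Resonator loss & 1.2 & $\le1.2$\\
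Drive amplitude, $2\times10^{-5}$ rms & 2.1 & 2.1\\
Radial motion at 0.3~K & 1.7 & 1.7\\
1\% excitation within the wells & 1.1 & 1.1\\
Leakage (allowance) & 1.0 & 1.0\\
\hline
Total & 36 & 25
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Read-out and state transfer}

The gate takes $(\lambda_+\ket++\lambda_-\ket-)\ket0$ to $\lambda_+\ket+\ket{v_+}+\lambda_-\ket-\ket{v_-}$, where the states $\ket{v_\pm}=(\ket0\mp i\ket1)/\sqrt2$ are orthogonal. Measuring the transmon in this basis measures $s_z$. Both the gate and the field noise conserve $s_z$, so the measurement can be repeated to suppress read-out errors. If instead we measure $s_x$, the transmon is left in $\lambda_+\ket{v_+}\pm\lambda_-\ket{v_-}$ with a known sign. This transfers the state by one-bit teleportation \cite{Zhou2000}. For the reverse transfer we prepare $s_x=+1$, apply the gate, and measure $\sigma_z$. The error is then that of the preparation, the gate, and one transmon measurement.

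To measure $s_x$ we map it onto $s_z$. We first lower the barrier to $\zeta\approx4$, where $\Delta$ is about $\Delta_0=2\pi\times20$~MHz. We then apply a classical tone while raising the barrier, such that the doublet has the Hamiltonian $\frac12\hbar\Delta_0(s_x\cos\theta+s_z\sin\theta)$, and $\theta$ goes from 0 to $\pi/2$ in a time $t_{\rm m}$. For $\dot\theta\propto\sin^2(\pi t/t_{\rm m})$, the first-order non-adiabatic amplitude is
\begin{equation}
 \left|\int_0^{t_{\rm m}}\frac{\dot\theta}{2}\,e^{i\Delta_0t}dt\right|
 =\frac{|\sin\pi\nu|}{4\nu(\nu^2-1)},\qquad \nu=\frac{\Delta_0t_{\rm m}}{2\pi}.
\end{equation}
For $t_{\rm m}\geq200$~ns the corresponding probability is below $2\times10^{-5}$. Dynamical phases do not matter, because a measurement follows. The noise rate scales with $\langle Y^2\rangle$, and averages roughly $0.4\,\Gamma$ during the rotation and $0.7\,\Gamma$ during two 50~ns ramps. This gives an error of $4\times10^{-4}$ for the mapping and $8\times10^{-4}$ for the transfer to the transmon, compared with $6\times10^{-3}$ in Ref.~\cite{Daniilidis2013}. Our figure is an estimate within the two-level approximation, and omits transitions out of the doublet during the ramps.

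\subsection{Electron-electron gate}

Two traps can be linked by replacing the transmon with a shared linear mode, detuned from $\wrr$ by $\delta$ and coupled to each electron at $g'=\xi g=2\pi\times10$~MHz. With $S=s_z^{(1)}+s_z^{(2)}$, the Hamiltonian is $\hbar\delta\,b^\dagger b+\hbar g'S(b+b^\dagger)$, as in the M{\o}lmer-S{\o}rensen gate \cite{Sorensen2000}. The mode is displaced by $(g'/\delta)(e^{-i\delta t}-1)S$ and returns at $t_{\rm g}=2\pi/\delta$, leaving the phase $2\pi(g'S/\delta)^2$. For $\delta=4g'$ this is the gate $\exp(i\frac\pi4s_z^{(1)}s_z^{(2)})$, and $t_{\rm g}=25$~ns.

The photon number, averaged over time and over the four qubit states, is $1/4$. Loss and field noise thus give the error $(\kappa/4+2\Gamma)t_{\rm g}=2.7\times10^{-4}$. Slow changes of the two coupling rates add $1.4\times10^{-4}$ if the traps share one drive. For ideal switching the total is $4\times10^{-4}$, compared with $8\times10^{-3}$ in 280~ns for the entangling operation of Ref.~\cite{Daniilidis2013}.

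\subsection{Coupling to the spin}

The large orbit also strengthens the spin-motion coupling produced by a magnetic gradient \cite{Ospelkaus2008}. A field $B'y\sin\wrr t$ along the spin axis gives $\hbar g_{\rm s}s_z\sigma_z^{\rm spin}$, with $g_{\rm s}=\mu_{\rm B}B'A_0/(2\hbar)$. For the gradient of 120~T/m considered in Ref.~\cite{Yu2022}, $g_{\rm s}=2\pi\times1.3$~MHz. An entangling gate then takes 95~ns, and field noise contributes an error of $2.5\times10^{-4}$. However, the gradient must now oscillate at 7~GHz instead of a few hundred MHz, and its stray electric field must be nulled. We have not designed such a source.

\section{Outlook \label{sec:outlook}}

These operations allow the orbit to serve as a link between a spin memory and a transmon. Starting from $s_x=+1$, we apply the spin gate and the transmon gate. The two rotations about $s_z$ either cancel or add up to a flip of $s_x$, so a measurement of $s_x$ measures $\sigma_z^{\rm spin}\sigma_x$ and can entangle the spin with the transmon. The transmon takes part for only 25~ns, and no step requires the phase of a free secular oscillation to be tracked.

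The scheme also changes the way in which the interface scales. At fixed $\Lambda$ and $c_4$ the orbit grows as $R^{1/3}$. Hence $g\propto R^{-2/3}$, while $\Gamma\propto R^{-10/3}$ for surface noise proportional to $R^{-4}$. Doubling the trap lowers $\Gamma$ tenfold and retains 63\% of the coupling. This leaves a margin in case the noise at 7~GHz exceeds our extrapolation from ion-trap data. The price is a drive voltage proportional to $R^2$, and a sensitivity to its amplitude proportional to $R^{4/3}$.

There are three costs relative to the pumped converter. The trap drive is larger, and must be kept out of the circuit. It is common to both endcaps and lies an octave above the qubits, which helps, but a filter is needed and we have not designed it. The coupling must be switched in the circuit, since there is no pump to turn off, and we have assumed that the coupler adds no decoherence. Finally, state transfer uses a measurement in place of a unitary swap, and its error is known less precisely than that of the gates.

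To summarize, an electron at the stability edge of a weakly anharmonic Paul trap forms a qubit whose dipole is locked to half the drive frequency. Its coupling to a circuit exceeds the resonant limit by the factor $A_0/(2y_0)$, which is 22 in our example. It is protected by symmetry from low-frequency noise, and its decoherence from field noise is within 2\% of the minimum for that coupling. With unchanged assumptions on circuit coherence and surface noise, the calculated error of entangling operations falls from nearly one percent to a few parts in $10^4$.

\appendix

\section{Envelope of the electron motion \label{app:envelope}}

Let $K(\tau)=-2q_{\rm c}\cos2\tau$, and let primes denote $d/d\tau$. The functions $\varphi$ and $\tau\varphi+\psi$ solve $y''+Ky=0$ if $\varphi''+K\varphi=0$ and $\psi''+K\psi=-2\varphi'$. Inserting $\varphi=\sum B_k\sin k\tau$ and $\psi=\sum C_k\cos k\tau$, with $k$ odd and $B_1=1$, gives
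\begin{align}
 q_{\rm c}B_3&=q_{\rm c}-1, & k^2B_k+q_{\rm c}(B_{k-2}+B_{k+2})&=0,\\
 (1+q_{\rm c})C_1+q_{\rm c}C_3&=2, & k^2C_k+q_{\rm c}(C_{k-2}+C_{k+2})&=2kB_k,
\end{align}
for $k\geq3$. The decaying solutions are
\begin{align}
 (B_1,B_3,B_5,B_7)&=(1,\,-0.10127,\,0.00368,\,-0.00007),\\
 (C_1,C_3,C_5,C_7)&=(1.13522,\,-0.18287,\,0.00812,\,-0.00017).
\end{align}
The Wronskian $W=\varphi(\varphi+\psi')-\psi\varphi'$ is constant, and equals $-\varphi'(0)\psi(0)=-0.6858$. We set $m_*=-Wm$ and complete Eq.~\ref{eq:envelope} by
\begin{equation}
 p_y=m\wrr\Big[Y\varphi'-\frac{P}{m_*\wrr}(\varphi+\psi')\Big].
\end{equation}
Then $[y,p_y]=-(m/m_*)W\,[Y,P]=[Y,P]$, so the transformation is canonical. At the edge of the harmonic trap the general solution has constant $P$ and $Y'=-P/(m_*\wrr)$. Its Hamiltonian is therefore exactly $-P^2/(2m_*)$.

On the axis, the rest of Eq.~\ref{eq:potential} is
\begin{equation}
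 U_1=\frac{m\wrr^2}{2}\Big[\Big(a+\frac{q-q_{\rm c}}{q_{\rm c}}K\Big)y^2-\frac{c_4}{R^2}Ky^4\Big],
\end{equation}
where $a$ and $q-q_{\rm c}$ are of order $\mu$, and we have dropped their products with the quartic term. For motion on the scale of the wells, $Y\sim A$, $P/(m_*\wrr)\sim\sqrt\mu\,A$, and $c_4A^2/R^2\sim\mu$. The envelope thus changes by a fraction of order $\sqrt\mu$ per drive period, and we can average over $\tau$. Setting $y=Y\varphi$ in $U_1$ gives Eq.~\ref{eq:Henv}, with
\begin{equation}
 w_0=\overline{\varphi^2},\qquad
 w_2=\overline{K\varphi^2}=\overline{\varphi'^2},\qquad
 w_4=\overline{K\varphi^4}=\tfrac34\,\overline{[(\varphi^2)']^2}.
\end{equation}
Here we used $K\varphi=-\varphi''$ and integrated by parts. The values in the text follow from
\begin{equation}
 \varphi^2=0.5051-0.6016\cos2\tau+0.1050\cos4\tau-0.0089\cos6\tau+\ldots.
\end{equation}

Two corrections could be of relative order $\sqrt\mu$, and both vanish. The terms of $U_1$ linear in $P$ average to zero, because $\varphi$ is odd in $\tau$ while $\psi$ and $K$ are even. The second order of the averaging expansion consists of commutators between the oscillating terms, which at leading order are all functions of $Y$. The remaining corrections are of relative order $\mu$.

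The radial motion obeys $x''+q_{\rm c}\cos(2\tau)\,x=0$. Its Floquet solution is proportional to $e^{i\beta\tau}(1+0.083e^{2i\tau}+0.165e^{-2i\tau}+0.002e^{4i\tau}+0.006e^{-4i\tau}+\ldots)$, with $\beta=\omega_x/\wrr=0.3357$. Normalizing it by its Wronskian, a state with $N$ quanta in the two radial modes has
\begin{equation}
 \langle\rho^2\rangle=2(N+1)\,x_0^2\,h(\tau),\qquad h\approx1.13+0.55\cos2\tau+0.05\cos4\tau,
\end{equation}
where $x_0^2=\hbar/(2m\omega_x)$. The term in $y^2\rho^2$ in Eq.~\ref{eq:potential} then shifts $\mu$ by $6c_4\,\overline{K\varphi^2h}\,x_0^2/R^2$ per quantum. With $\overline{K\varphi^2h}=0.35$ this is $2.7\times10^{-6}$, or $\delta g/g=1.4\times10^{-3}$. At 0.3~K each mode has $\bar n=2.2$, and the variance of $N$ is $2\bar n(\bar n+1)=14$. The mean shift is absorbed in the calibration of $\mu$.

\section{Limits on the coupling of linear modes \label{app:linear}}

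In any static potential the Thomas-Reiche-Kuhn sum rule reads $\sum_k2m\omega_{k0}|y_{k0}|^2/\hbar=1$. From the ground state every term is non-negative, so a transition at $\wrr$ has $|y_{k0}|\le y_0$. With the resonator capacitance $C=1/(\wrr Z)$, the coupling is at most $g_0=e/(2D\sqrt{mC})$.

A periodically driven harmonic trap, $\ddot y+k(t)y=0$, can exceed this rate by parametric amplification. A stable mode has $y=\sqrt{\hbar/2m}\,(\hat a\,v^*+\hat a^\dagger v)$, where $v=\sum_jv_je^{i\omega_jt}$, the $\omega_j$ differ by multiples of the drive frequency, and the commutator fixes $\sum_j\omega_j|v_j|^2=1$. If the component $j=r$ is resonant with the circuit, the rate is $g=g_0\sqrt{\wrr}\,|v_r|$. Now scale all trap voltages by $1+\eta$. The perturbation $\eta mk(t)y^2/2$ shifts the mode frequency by $\delta\omega$, where to first order
\begin{equation}
 \frac{\delta\omega}{\eta}=\tfrac12\overline{k|v|^2}=\tfrac12\overline{|\dot v|^2}
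 =\tfrac12\sum_j\omega_j^2|v_j|^2\ \geq\ \frac{\wrr}{2}\Big(\frac{g}{g_0}\Big)^2 .
\end{equation}
This holds for every drive waveform. A linear mode with $g=21.6\,g_0$ would be detuned by at least $2\pi\times32$~MHz, more than $g$ itself, for $\eta=2\times10^{-5}$. The same fluctuation causes a gate error of $2\times10^{-5}$ for the orbit qubit.

\section{Pick-up field and electric field noise \label{app:noise}}

To estimate $D$ we replace the ring by a grounded cylinder of the same inner radius $\rho_0$, closed by flat endcaps. Separation of variables gives the central field, relative to that of parallel plates, as
\begin{equation}
 \sum_l\frac{2R/\rho_0}{J_1(j_l)\sinh(j_lR/\rho_0)}=0.845-0.085+0.007-\ldots=0.77,
\end{equation}
where $j_l$ are the zeros of $J_0$. The actual ring curves away from the axis and screens less, so we use 0.8. The ratio in Eq.~\ref{eq:gain} does not depend on this choice.

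We write the position in the interaction picture as $y=\sum_\omega y_\omega e^{-i\omega t}$, with both signs of $\omega$. By the golden rule, field noise adds to the master equation the terms
\begin{equation}
 \sum_\omega\frac{e^2S_{\rm E}(|\omega|)}{2\hbar^2}\,\mathcal D[y_\omega],\qquad
 \mathcal D[L]\varrho=L\varrho L^\dagger-\tfrac12\{L^\dagger L,\varrho\}.
\end{equation}
For a harmonic mode this gives the usual heating rate $e^2S_{\rm E}/(4m\hbar\omega)$ \cite{Brownnutt2015}. Any realization of Eq.~\ref{eq:Her} through the dipole interaction has $y_{\pm\wrr}=\hbar gD\,s_z/(eV_0)$ up to a phase. These two terms give Eq.~\ref{eq:Gamma} without the factor 1.02, and all other terms have non-negative rates. In our case the third harmonic adds the fraction $B_3^2/3=0.003$ for $1/f$ noise. Transitions within a well, at $\wrr\pm\epsilon$, add $Y_0^2/A_0^2=0.015$. Both also carry the factor $s_z$.

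The heating rate of 8100~s$^{-1}$ at 500~MHz in Ref.~\cite{Daniilidis2013} corresponds to $S_{\rm E}=3.8\times10^{-13}$~V$^2$m$^{-2}$Hz$^{-1}$. By the formulas in Appendix~B of that paper, its two tips and ring produce at least $0.070+0.025$ times the noise of a plane at 5~$\mu$m. We therefore assign $4.0\times10^{-12}$~V$^2$m$^{-2}$Hz$^{-1}$ to such a plane. Our electrodes cover a much larger solid angle, and we model them as a complete sphere of radius $R$, the smallest electrode distance. For uncorrelated surface potentials of strength $\sigma$, a sphere and a plane give
\begin{equation}
 \sigma\oint\Big(\frac{3\cos\vartheta}{4\pi R^3}\Big)^2d^2r=\frac{3\sigma}{4\pi R^4},\qquad
 \sigma\int\frac{d^2k}{(2\pi)^2}\,k^2e^{-2kR}=\frac{3\sigma}{16\pi R^4},
\end{equation}
respectively. Multiplying the plane value by this factor of 4, by $(5/25)^4$ for the distance, and by $1/14$ for the frequency gives the value used in Sec.~\ref{sec:decoherence}. It is about six times larger than the same distance and frequency scaling gives for the noise level assumed in Ref.~\cite{Yu2022}.

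\section{Errors of the electron-transmon gate \label{app:errors}}

To first order, a term $\mathcal D[L]$ lowers the fidelity of a pure state at the rate $\langle L^\dagger L\rangle-|\langle L\rangle|^2$, evaluated on the ideal trajectory. For the process fidelity the averages are taken in the maximally mixed state, and do not depend on the gate \cite{Abad2022}.

The transmon has $L=\sigma^-/\sqrt{T_1}$ and $L=\sqrt{\gamma_\phi/2}\,\sigma_z$, where $\gamma_\phi=1/T_2-1/(2T_1)$. Their process error is $(1/T_1+\gamma_\phi)\,t_{\rm g}/2$. The trajectory leading to the Bell state is $\cos\phi\ket{s_x{=}1,0}-i\sin\phi\ket{s_x{=}{-1},1}$, with $\phi=\int\xi g\,dt$, and the two error rates are $\sin^2\phi/T_1$ and $(\gamma_\phi/2)\sin^22\phi$. The pulse satisfies $\phi(t_{\rm g}-t)=\pi/4-\phi(t)$. Hence $\sin^22\phi$ averages to $1/2$ and $\sin^2\phi$ to at most $1/4$, and the error is at most $(1/T_1+\gamma_\phi)\,t_{\rm g}/4$.

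Field noise has $L=\sqrt\Gamma s_z$ and contributes $\Gamma t_{\rm g}$ in both cases. Resonator loss acts on the dressed transmon with weight $\xi^2$, whose time average is $\frac38(0.33)^2=0.04$. It also acts on the displacement of magnitude $g/\delta_{\rm r}$ caused by the orbit. Together these contribute at most $\kappa t_{\rm g}(0.02+g^2/\delta_{\rm r}^2)$.

For a transmon with anharmonicity $\alpha=2\pi\times250$~MHz, the amplitude left in the second excited state is $-i\sqrt2\,r\int\xi g\,f_1(t)\,e^{-i\alpha t}dt$. Here $f_1$ is the amplitude of the first excited state, and $r=\delta_{\rm r}/(\delta_{\rm r}-\alpha)=1.4$ accounts for the smaller detuning of this transition from the resonator. The pulse and its first derivative vanish at both ends, where its second derivative is $\pi^3/t_{\rm g}^3$. Three integrations by parts give a leading term of magnitude at most $2\sqrt2\,r\pi^3/(\alpha t_{\rm g})^3$, or a probability of $4\times10^{-6}$. The same argument gives $5\times10^{-7}$ for leaving a photon in the resonator. We allow $10^{-5}$ for both. The accompanying Stark shifts are independent of $s_z$, because $s_z^2=1$, and are included in the dressed transmon frequency.

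\end{document}
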